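\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{van der Waerden spaces need not be Hindman,\\
but summable spaces may have to be}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an ideal $\I$ over $\om$, a Hausdorff space is an
\emph{$\I$-space} if each sequence in it converges along some set of
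indices outside $\I$. The \emph{van der Waerden} spaces arise from the
ideal of sets without arbitrarily long arithmetic progressions. Kojman
and Shelah derived from the continuum hypothesis a compact, separable
van der Waerden space which is not Hindman.

We determine the $F_\sigma$ ideals for which their theorem needs no
additional axiom: they are the ideals that lie Kat\v etov above no tall
summable ideal. A single compact, separable Fr\'echet space, constructed
in ZFC, serves all of them. For all other ideals it is consistent that
every $\I$-space is Hindman.
\end{abstract}

\section{Introduction}

All spaces are Hausdorff. All ideals are proper and contain the finite
sets. A space $X$ is an \emph{$\I$-space} if for each sequence
$(x_n)_{n\in\om}$ in $X$ there is $C\notin\I$ so that $(x_n)_{n\in C}$
converges. Taking for $\I$ the ideal $\I_{AP}$ of sets that do not
contain arbitrarily long arithmetic progressions gives the \emph{van der
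Waerden} spaces \cite{K1}. Taking
$\I_{1/n}=\{A:\sum_{n\in A}1/(n+1)<\infty\}$ gives the spaces of
Fla\v skov\'a \cite{F}, which we call \emph{summable}. Write $FS(B)$ for
the set of nonempty sums of distinct members of $B$. The space $X$ is
\emph{Hindman} \cite{K2} if for each sequence $(x_n)$ there are an
infinite $B\su\om$ and a point $x$ so that every neighborhood of $x$
contains $\{x_n:n\in FS(B\sm m)\}$ for some $m$.

Kojman and Shelah \cite{KS} used CH to build a maximal almost disjoint
family whose associated compact space is van der Waerden and not
Hindman. Jones \cite{J} weakened CH to Martin's axiom for
$\sigma$-centered posets, and under that axiom Fla\v skov\'a \cite{F}
found a summable space which is not Hindman. By the general results of
Filip\'ow, Kowitz and Kwela \cite{FKK}, CH gives a compact, separable
$\I$-space which is not Hindman for every $F_\sigma$ ideal $\I$.

We find out exactly when an additional axiom is needed. Call an ideal
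\emph{thinnable} if no tall summable ideal is Kat\v etov below it. Thus
$\I_{AP}$ is thinnable and $\I_{1/n}$ is not. We prove:
\begin{itemize}
\item In ZFC there is a compact, separable Fr\'echet space which is not
Hindman, and is an $\I$-space for all thinnable $F_\sigma$ ideals $\I$
at once (Theorem~\ref{space}). Like the space in \cite{KS}, it is
associated with an almost disjoint family.
\item It is consistent that whenever $\I$ is not thinnable, every
$\I$-space is Hindman (Theorem~\ref{model}).
\end{itemize}
So the first result cannot be extended in ZFC to any further $F_\sigma$
ideal, even if compactness is dropped. In particular, the existence of a
summable space which is not Hindman is independent of ZFC.

In our model every infinite maximal almost disjoint family is Kat\v etov
below $\I_{1/n}$. This answers negatively the question of Brendle,
Guzm\'an, Hru\v s\'ak and Raghavan \cite{BGHR} whether
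$\mathcal Z$-MAD families exist in ZFC. The family of
Theorem~\ref{space} is not maximal. We obtain a maximal one from
$\bb=\cc$, which is weaker than the axiom in \cite{J}, but we do not
know whether ZFC gives a maximal one for $\I_{AP}$.

\subsection{Notation and combinatorial preliminaries}

Sets outside an ideal are called \emph{positive}. By Mazur's theorem
\cite{M}, each $F_\sigma$ ideal has the form $\{A:\phi(A)<\infty\}$,
where $\phi$ is monotone and subadditive, $\phi(\emptyset)=0$, and
$\phi(A)=\sup_n\phi(A\cap n)$. Choosing finite pieces on which $\phi$ is
large gives the following property of $F_\sigma$ ideals.
\begin{enumerate}
\item[(P)] For every $\su^*$-decreasing sequence of positive sets there
is a positive set which is almost contained in all of them.
\end{enumerate}

A \emph{tall summable ideal} is one of the form
$\{A:\sum_{n\in A}w_n<\infty\}$, where $0\le w_n\to0$ and
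$\sum w_n=\infty$. A family $\J$ is \emph{Kat\v etov below} $\I$ if
there is $f:\om\to\om$ with $f^{-1}[A]\in\I$ for all $A\in\J$. A
\emph{rate} is a nondecreasing unbounded function $\rho:\om\to\om$. A
set $A$ is \emph{$\rho$-thin} if $|A\cap n|\le\rho(n)$ for all large
$n$.

\begin{lemma}\label{thin}
An ideal $\I$ is thinnable if and only if for every $f:\om\to\om$ and
every rate $\rho$ there is $C\notin\I$ so that $f[C]$ is $\rho$-thin.
The ideal $\I_{AP}$ is thinnable.
\end{lemma}

\begin{proof}
Given weights $w_n\to0$, take $0=n_0<n_1<\cdots$ with $w_n\le2^{-k}$
whenever $k\ge1$ and $n\ge n_k$. Let $\rho=k$ on $[n_k,n_{k+1})$. Then
every $\rho$-thin set has finite weight. Conversely, given a rate with
$\rho(n)\le n$, every set of finite weight for
$w_n=(1+\rho(n))^{-1/2}$ is $\rho$-thin. The equivalence follows.

Consider $\I_{AP}$. If a fiber of $f$ is positive, let $C$ be that
fiber. Otherwise every set $\{n:f(n)\ge m\}$ is positive, by van der
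Waerden's theorem. Take $m_1<m_2<\cdots$ with $\rho(m_l)\ge l^2$, choose
for each $l$ an $l$-term progression on which $f\ge m_l$, and let $C$ be
the union of these progressions.
\end{proof}

The last argument used only that the $l$-th configuration has bounded
size. It applies equally to the ideal of sets which do not contain
$FS(F)$ for arbitrarily large finite $F$.

Call $B\su\om$ \emph{large} for an ideal if $B$ has a $\rho$-thin
positive subset for every rate $\rho$. Removing a member of the ideal
from a large set leaves it large. The next lemma is akin to Spinas'
theorem that dominating analytic sets contain uniform trees \cite{Sp}.

\begin{lemma}\label{rows}
Let $B$ be large for an $F_\sigma$ ideal $\J$. Let $\D$ be a family of
infinite sets so that each infinite subset of $B$ contains a member of
$\D$. Then there are finite sets $t^i_j\su B\sm j$, for $i,j\in\om$, so
that
\begin{enumerate}
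\item[(1)] for each $i$, the number $u_i=\sup_j|t^i_j|$ is finite and
$\bigcup_jt^i_j$ is covered by finitely many members of $\D$;
\item[(2)] $\bigcup_it^i_{h(i)}\notin\J$ for every $h:\om\to\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence of sets $t_j\su B\sm j$ \emph{admissible} if their sizes
are bounded and their union is covered by finitely many members of $\D$.
Any sequence $t_j\su B\sm j$ of bounded size has an admissible
subsequence: make the terms disjoint and of equal size, then thin out so
that their first elements lie in one member of $\D$, then their second
elements, and so on.

Let $\phi$ define $\J$, and fix $m\in\om$. Call a finite $s\su B$
\emph{winning} if there is a countable family of admissible sequences so
that $\phi(s\cup E)>m$ whenever $E$ contains a term of each of them. It
suffices to show that $\emptyset$ is winning, since we may then collect
the families obtained for all $m$.

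If $\phi(s)>m$ then $s$ is winning. If $(t_j)$ is admissible and all the
sets $s\cup t_j$ are winning, then so is $s$. Hence for each non-winning
$s$ and each $u$ there is $n(s,u)$ so that $s\cup t$ is non-winning
whenever $t\su B\sm n(s,u)$ and $|t|\le u$.

Suppose that $\emptyset$ is not winning. Choose $0=n_0<n_1<\cdots$ with
$n_{k+1}\ge n(s,k+1)$ for all non-winning $s\su B\cap n_k$. Let
$C\su B$ have at most $k$ points in $[n_k,n_{k+1})$ for every $k$.
Adding the pieces of $C$ with even $k$ one after another, we never reach
a winning set. The same holds for odd $k$, so $\phi(C)\le2m$. For a
sufficiently slow rate $\rho$, every $\rho$-thin subset of $B$ differs
from such a $C$ by a finite set. Thus $B$ is not large, a contradiction.
\end{proof}

Let $\FIN$ be the set of nonempty finite subsets of $\om$, identified
with the positive integers by $s\mapsto\sum_{i\in s}2^i$. A \emph{block
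sequence} is a sequence $Y=(y_i)_{i\in\om}$ in $\FIN$ with
$\max y_i<\min y_{i+1}$. We do not distinguish it from its range. Then
$FS(Y)$ is the set of nonempty finite unions of terms of $Y$. A family
$(x_s)_{s\in\FIN}$ \emph{IP-converges along $Y$} to $x$ if for every
neighborhood $O$ of $x$ there is a tail $Y'$ of $Y$ with $x_s\in O$ for
all $s\in FS(Y')$. Among any $2^m$ integers some nonempty subset has sum
divisible by $2^m$. So for every infinite $B\su\om$, the sums of
suitable successive finite subsets of $B$ form a block sequence.
Therefore a space is Hindman if and only if every family
$(x_s)_{s\in\FIN}$ in it IP-converges along some block sequence.

\section{The space}

Let $\A$ be an infinite almost disjoint family of infinite subsets of
$\Omega\su\om$. Its space $\Phi(\A)$ is the one-point compactification,
by a point $\infty$, of $\Omega\cup\{p_A:A\in\A\}$. Here the points of
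$\Omega$ are isolated, and a basic neighborhood of $p_A$ consists of
$p_A$ and a cofinite part of $A$. This space is compact and separable. A
subset of $\Omega$ is \emph{orthogonal} to a family if it has finite
intersection with each member. An infinite subset of $A$ converges to
$p_A$, and an infinite set orthogonal to $\A$ converges to $\infty$.

\begin{lemma}\label{reduce}
Suppose that for every $F_\sigma$ ideal $\J$ over $\Omega$ for which
$\Omega$ is large, some $\J$-positive set is contained in a member of
$\A$ or is orthogonal to $\A$. Then $\Phi(\A)$ is an $\I$-space for
every thinnable $F_\sigma$ ideal $\I$.
\end{lemma}

\begin{proof}
Let $f:\om\to\Phi(\A)$. We may assume that all fibers of $f$ are in
$\I$. By (P), every positive set has a positive subset on which $f$ is
finite-to-one. If $\om\sm f^{-1}[\Omega]$ is positive, $f$ converges to
$\infty$ along such a subset of it. Otherwise
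$\J=\{M\su\Omega:f^{-1}[M]\in\I\}$ is an $F_\sigma$ ideal, and $\Omega$
is large for it by Lemma~\ref{thin}. Take a convergent set $M\notin\J$.
Then $f$ converges along any positive subset of $f^{-1}[M]$ on which it
is finite-to-one.
\end{proof}

Recall that $\bb$, the least size of a $\le^*$-unbounded subset of
$\om^\om$, is regular and uncountable. Fix a $\le^*$-increasing
unbounded sequence $(g_\alpha)_{\alpha<\bb}$ of increasing functions. It
has the following property.
\begin{enumerate}
\item[(U)] For every infinite $K\su\om$ and $h:K\to\om$ there is
$\alpha$ so that $h(n)\le g_\alpha(n)$ for infinitely many $n\in K$.
\end{enumerate}
Indeed, otherwise $n\mapsto h(\min(K\sm n))$ would be a bound. The sets
\[
G_\alpha=\{s\in\FIN:\max s\le g_\alpha(\min s)\}
\]
are $\su^*$-increasing, and each has only finitely many members with a
given minimum. An infinite $C\su\FIN$ \emph{lies in layer $\alpha$} if
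$C\su^*G_\alpha$ and $C\cap G_\gamma$ is finite for all $\gamma<\alpha$.
Sets in different layers are almost disjoint. The use of such layers to
construct almost disjoint families goes back to Balcar,
Do\v ck\'alkov\'a and Simon \cite{BDS}.

Sets within one layer will be told apart by a limit in the compact
metric group $\mathbb Z_2$ of $2$-adic integers. For $\beta<\bb$ and
$s\in\FIN$, let $c_\beta(s)$ be $1$ plus the number of pairs $a<b$ of
consecutive elements of $s$ with $b>g_\beta(a)$. If $\max s<\min t$ then
\begin{equation}\label{add}
c_\beta(s\cup t)=
\begin{cases}
c_\beta(s)+c_\beta(t)&\text{if }\min t>g_\beta(\max s),\\
c_\beta(s)+c_\beta(t)-1&\text{otherwise.}
\end{cases}
\end{equation}
Partition $\{\delta<\bb:\operatorname{cf}\delta=\om\}$ into stationary
sets $S_\beta$, $\beta<\bb$.

\begin{lemma}\label{code}
For every block sequence $Y$ and every $r\in\mathbb Z_2$ there are
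$\beta<\bb$, $\delta\in S_\beta$ and a block sequence $A\su FS(Y)$ in
layer $\delta$ along which $c_\beta$ converges to $r$.
\end{lemma}

\begin{proof}
By (U) choose $\beta$ so that $\min y_{i+1}\le g_\beta(\max y_i)$ for
infinitely many $i$. Fix $m\ge1$. Let $\Lambda$ be the set of residues
modulo $m$ which $c_\beta$ attains on members of $FS(Y)$ with
arbitrarily large minimum. By the first case of (\ref{add}), the
nonempty set $\Lambda$ is closed under addition, so it is a group. By
the second case, applied to the sets $y_i\cup y_{i+1}$, there are
$a,b\in\Lambda$ with $a+b-1\in\Lambda$. Hence $\Lambda$ contains all
residues.

Let $a$ be a residue and let $\gamma<\bb$. Take $s,t\in FS(Y)$ with
residues $a$ and $0$, where $t$ is far above $s$. Their union has
residue $a$ and is not in $G_\gamma$, and its minimum can be made
arbitrarily large. So by (U) there is $\gamma'$ for which
$FS(Y)\cap G_{\gamma'}\sm G_\gamma$ has infinitely many members of
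residue $a$. As $\bb$ is regular and uncountable, a single
$\gamma'>\gamma$ works for all $m$ and $a$.

Choose $\delta\in S_\beta$ closed under $\gamma\mapsto\gamma'$, and an
increasing sequence $(\gamma_j)$ cofinal in $\delta$. We can now pick a
block sequence $A=(s_j)$ with
$s_j\in FS(Y)\cap G_\delta\sm\bigcup_{i\le j}G_{\gamma_i}$ and
$c_\beta(s_j)\equiv r\pmod{2^j}$.
\end{proof}

\begin{lemma}\label{layer}
Let $\J$ be an $F_\sigma$ ideal over $\FIN$ for which $\FIN$ is large.
Then some positive set lies in a layer or is orthogonal to
$\{G_\alpha:\alpha<\bb\}$.
\end{lemma}

\begin{proof}
If one of the sets $\{s:\min s=m\}$ is positive we are done, so assume
that none is. Then every positive $C$ meets some $G_\alpha$ in a
positive set. To see this, let $\phi$ define $\J$, and choose finite
sets $F_l\su C$ with $\phi(F_l)\ge l$ and $\min s\ge l$ for all
$s\in F_l$. By (U), some $G_\alpha$ contains infinitely many $F_l$.

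Suppose first that $\FIN\sm G_\alpha$ is positive for all $\alpha$.
Choose $\alpha_0<\alpha_1<\cdots$ so that each
$G_{\alpha_{n+1}}\sm G_{\alpha_n}$ is positive, and let
$\alpha=\sup\alpha_n$. Applied to the sets $G_\alpha\sm G_{\alpha_n}$,
(P) gives a positive set in layer $\alpha$.

Otherwise some $G_\alpha$ is large. Take the least such $\alpha$. Then
$G_\alpha\sm G_\gamma$ is positive for all $\gamma<\alpha$, and (P)
finishes the proof unless $\operatorname{cf}\alpha>\om$. In that case
apply Lemma~\ref{rows} with $B=G_\alpha$. Let $\D$ consist of the
infinite sets which are contained in a member of
$\{G_\gamma:\gamma<\alpha\}$ or are orthogonal to this family. Since
$\operatorname{cf}\alpha>\om$, there is $\beta<\alpha$ so that each of
the sets $R_i=\bigcup_jt^i_j\sm G_\beta$ is orthogonal to
$\{G_\gamma:\gamma<\alpha\}$. Since $G_\beta$ is not large, there is a
rate $\rho$ so that all its $\rho$-thin subsets are in $\J$.

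For $\gamma<\alpha$ let $h_\gamma(i)$ be an integer above all members of
$R_i\cap G_\gamma$. As $\alpha<\bb$, there is an increasing $h$ which
eventually dominates every $h_\gamma$ and satisfies
$\rho(h(i))\ge u_0+\dots+u_i$ for all $i$. The positive set
$E=\bigcup_it^i_{h(i)}$ is then $\rho$-thin, so $E\cap G_\beta\in\J$.
Hence $E\sm G_\beta$ is positive. It lies in layer $\alpha$ because $h$
eventually dominates each $h_\gamma$.
\end{proof}

\begin{theorem}\label{space}
There is an almost disjoint family $\A$ so that the compact, separable
space $\Phi(\A)$ is Fr\'echet, is not Hindman, and is an $\I$-space for
every thinnable $F_\sigma$ ideal $\I$. In particular, it is van der
Waerden.
\end{theorem}

\begin{proof}
Assign distinct points $r_Y\in\mathbb Z_2$ to the block sequences $Y$.
Let $A_Y$ and $\delta_Y$ be given by Lemma~\ref{code} for $Y$ and $r_Y$,
and let $\A$ be the family of all the sets $A_Y$. Observe:
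\begin{enumerate}
\item[$(*)$] If $C$ lies in layer $\delta\in S_\beta$ and $c_\beta$
converges to $r$ along $C$, then $C\cap A_Y$ is finite whenever
$r_Y\ne r$.
\end{enumerate}
Indeed, either the two sets lie in different layers or $c_\beta$ has
different limits along them. In particular, $\A$ is almost disjoint.

\emph{The space is not Hindman.} Suppose that the family $x_s=s$
IP-converges along $Y$. Since $A_Y$ is a block sequence in $FS(Y)$, the
limit must be $p_{A_Y}$. Then $A_Y$ contains $FS(Y')$ for a tail $Y'$ of
$Y$. This is impossible, as the members of $A_Y$ are pairwise disjoint.

\emph{It is an $\I$-space.} We check the hypothesis of
Lemma~\ref{reduce}. Given $\J$, take a positive set $C$ from
Lemma~\ref{layer}. It is orthogonal to $\A$ unless it lies in a layer
$\delta$ which belongs to some $S_\beta$. In that case choose,
successively for each $j$, a residue of $c_\beta$ modulo $2^j$ which
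extends the previous one and is attained on a positive subset of $C$. By
(P) we may shrink $C$ so that $c_\beta$ converges along it. By $(*)$, at
most one $A\in\A$ meets $C$ in an infinite set. If there is such an $A$,
one of $C\cap A$ and $C\sm A$ is as required.

\emph{It is Fr\'echet.} All points other than $\infty$ have countable
character, and distinct points $p_A$ converge to $\infty$. So it
suffices to show that if $M\su\FIN$ is not almost covered by finitely
many members of $\A$, then $M$ has an infinite subset orthogonal to
$\A$. This is clear unless $M\cap A_{Y_n}$ is infinite for distinct
$Y_0,Y_1,\dots$.

We may assume that the ordinals $\delta_{Y_n}$ are nondecreasing. Their
supremum $\delta$ belongs to some $S_\beta$. Choose infinite sets
$M_n\su M\cap A_{Y_n}\cap G_\delta$ along which $c_\beta$ converges, say
to $r_n$, and pass to a subsequence so that $r_n$ tends to some $r$. If
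$r=r_Y$ for some $Y$, drop $Y$ from the list and remove $A_Y$ from each
$M_n$. Let $(\gamma_j)$ increase to $\delta$. Pick distinct $s_n\in M_n$
so that $c_\beta(s_n)\equiv r_n\pmod{2^n}$, and
$s_n\notin G_{\gamma_j}$ whenever $j\le n$ and $\gamma_j<\delta_{Y_n}$.
Then $\{s_n:n\in\om\}$ lies in layer $\delta$ and $c_\beta$ converges to
$r$ along it. By $(*)$ it is orthogonal to $\A$.
\end{proof}

If $\bb=\aleph_1$, the last case in the proof of Lemma~\ref{layer} does
not occur, and ``large'' may be replaced by ``positive'' in
Lemmas~\ref{reduce} and~\ref{layer}. The space is then an $\I$-space for
\emph{every} $F_\sigma$ ideal.

We turn to maximal families. The space of an infinite maximal almost
disjoint family $\A$ is never Hindman. To see this, fix distinct
$A_0,A_1,\ldots\in\A$ and a one-to-one family
\begin{equation}\label{wit}
x_s\in A_{\min s}\qquad(s\in\FIN).
\end{equation}
If it IP-converges along $Y$, then $(x_{y_i})$ converges to the same
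limit, which by maximality is some $p_A$. But then $A\cap A_{\min y_i}$
is infinite for all large $i$, which is impossible.

\begin{theorem}
If $\bb=\cc$, there is an infinite maximal almost disjoint family $\A$
so that $\Phi(\A)$ is an $\I$-space for every thinnable $F_\sigma$ ideal
$\I$.
\end{theorem}

\begin{proof}
Start with a partition of $\om$ into infinitely many infinite sets. In
$\cc$ steps we arrange that $\A$ has a $\J$-positive member for every
$F_\sigma$ ideal $\J$ for which $\om$ is large. Then
Lemma~\ref{reduce} applies, and the ideals
$\{M:M\cap D\text{ is finite}\}$, for infinite $D$, give maximality.

Suppose that the family $\A'$ built so far is contained in $\J$, and let
$\phi$ define $\J$. Let $\D$ consist of the infinite sets which are
contained in a member of $\A'$ or are orthogonal to $\A'$. By recursion
on $m$ apply Lemma~\ref{rows} to the large set
$\om\sm\bigcup_{m',l<m}A_{m',l}$. This gives sets $t^{m,i}_j$, and we
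choose $A_{m,l}\in\A'$, $l\in\om$, so that every other member of $\A'$
meets each $\bigcup_jt^{m,i}_j$ in a finite set.

Since $|\A'|<\bb$, there is $h$ so that every member of $\A'$ which is
not of the form $A_{m,l}$ meets only finitely many of the sets
$t^{m,i}_{h(m,i)}$. Choose finite $F_m\su\bigcup_it^{m,i}_{h(m,i)}$ with
$\phi(F_m)\ge m$. Then $\bigcup_mF_m$ is positive and orthogonal to
$\A'$, and we add it to the family.
\end{proof}

\section{The model}

Given a family $(x_s)$ which does not IP-converge along any block
sequence, we shall force a function $f:\om\to\FIN$ so that $(x_{f(n)})$
converges only along thin sets. The forcing is a variant of Laver's
\cite{L}.

For block sequences write $Y'\le^*Y$ if a tail of $Y'$ is contained in
$FS(Y)$. Every $\le^*$-decreasing $\om$-sequence has a lower bound. An
ultrafilter $U$ over $\FIN$ is \emph{stable ordered-union} if for any
$B_0,B_1,\ldots\in U$ there is a block sequence $Y$ with $FS(Y)\in U$
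so that each $B_i$ contains $FS(Y')$ for some tail $Y'$ of $Y$. Such a
$U$ contains all the sets $\{s:\min s\ge m\}$. Under CH these
ultrafilters exist \cite{Bl}. Taking the image under
$s\mapsto\bigcup_{i\in s}y_i$ gives one which contains a prescribed set
$FS(Y)$.

A forcing has the \emph{Laver property} if for every ground model rate
$w\ge1$, and every $h:\om\to\om$ in the extension which is bounded by a
ground model function, there is a sequence $(\mathcal S(n))$ in the
ground model with $|\mathcal S(n)|\le w(n)$ and $h(n)\in\mathcal S(n)$
for all $n$. Countable support iterations of proper forcings with this
property again have it \cite[Section~6.3]{BJ}.

Fix a partition $\Pi=(E_k)_{k\in\om}$ of $\om$ into consecutive finite
intervals. We consider trees $T\su\FIN^{<\om}$ with a \emph{stem}, a
node comparable with all other nodes. The stem and its extensions in $T$
are called \emph{active}. For each active $t$, the set
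$\suc_T(t)=\{x:t\cat x\in T\}$ must have members with arbitrarily large
minimum.

Let $p=(T,Y)$, where $T$ is such a tree and $Y$ is a block sequence. An
active node $t$ is \emph{free} in $p$ if $\suc_T(t)$ contains $FS(Y')$
for a tail $Y'$ of $Y$, and is \emph{bound} otherwise. For a branch $b$
of $T$ let
\[
d_p(b,k)=|\{n\in E_k: b{\restriction}n\text{ is a bound node of }p\}|.
\]
The forcing $\PP(\Pi)$ consists of those $p$ for which $d_p(b,k)=o(k)$
for every branch $b$. We put $(T',Y')\le(T,Y)$ if $T'\su T$ and
$Y'\le^*Y$. Note that decreasing $Y$ alone keeps free nodes free. The
union of the stems in a generic filter is a function $f:\om\to\FIN$.

For an active $t$, let $p_t$ result from $p$ by keeping only the nodes
comparable with $t$. A \emph{front} of $p$ is a set $F$ of active nodes
which meets every branch exactly once. The set $\{p_t:t\in F\}$ is then
predense below $p$. Call $p$ \emph{$\varepsilon$-light} if
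$d_p(b,k)\le\varepsilon k$ for all $b$ and $k$. For every $p$ and
$\varepsilon>0$, some $p_t$ is $\varepsilon$-light. Indeed, by the Baire
category theorem, one of the closed sets
$\{b:\forall k\ge k_0\ d_p(b,k)\le\varepsilon k\}$ contains all branches
through some active $t$, and we may take $|t|\ge\min E_{k_0}$.

A \emph{guide} for $(T,Y)$ consists of a stable ordered-union
ultrafilter $U\ni FS(Y)$ and of ultrafilters $U_t$ for the active nodes
$t$. We require that $U_t$ contain $\suc_T(t)$ and all the sets
$\{s:\min s\ge m\}$, and that $U_t=U$ when $t$ is free. Under CH every
condition has a guide.

\begin{lemma}\label{step}
Assume CH. Let $F$ be a front of $p=(T,Y)$, let $\D\su\PP(\Pi)$ be dense
and open, and let $\varepsilon>0$. There are $p'=(T',Y')\le p$ and a
front $F'$ of $p'$ so that
\begin{enumerate}
\item[(1)] $F\su T'$, and each node of $F'$ properly extends a node of
$F$;
\item[(2)] the nodes strictly below $F'$ which are free in $p$ are free
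in $p'$;
\item[(3)] for $t\in F'$, the condition $p'_t$ is $\varepsilon$-light
and belongs to $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the active nodes as $t_0,t_1,\dots$ and put $Y_0=Y$. If there is an
$\varepsilon$-light condition in $\D$ below $(T,Y_i)$ with stem $t_i$,
choose one, denote it by $(R_i,Y_{i+1})$, and call $t_i$ \emph{good}.
Otherwise put $Y_{i+1}=Y_i$. Take a lower bound $Y^*$ of all $Y_i$ and a
guide for $(T,Y^*)$. Give the good nodes rank $0$. Any other active $t$
has rank at most $\xi$ if $t\cat x$ has rank less than $\xi$ for
$U_t$-almost all $x$.

Every active node has a rank. For if $t$ has none, then $U_t$-almost all
its successors have none. So there is a tree $R\su T$ with stem $t$
whose active nodes $u$ have no rank and satisfy $\suc_R(u)\in U_u$. By
stability there is $Z\le^*Y^*$ so that those $u$ which are free in
$(T,Y^*)$ are free in $(R,Z)$. Thus $(R,Z)$ is a condition. It has an
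$\varepsilon$-light extension in $\D$, whose stem is some $t_i$. Since
this extension is below $(T,Y_i)$, the node $t_i$ is good, a
contradiction.

To form $T'$, keep all nodes of $T$ up to the immediate successors of
the nodes of $F$. From there on keep only successors of smaller rank,
until a good node $t_i$ is reached. Above $t_i$ use $R_i$. The good
nodes reached in this way form a front $F'$. By stability choose
$Y'\le^*Y^*$ so that (2) holds. Then $(T',Y')$ is a condition, since
each of its branches is a branch of some $R_i$. Clause (1) is clear, and
(3) holds because $Y'\le^*Y_{i+1}$ for all $i$.
\end{proof}

\begin{lemma}\label{laver}
Assume CH. Then $\PP(\Pi)$ is proper and has the Laver property.
\end{lemma}

\begin{proof}
Let $p_0$ be a condition, let $F_0$ consist of its stem, and let $\D_j$,
$j\ge1$, be dense open sets. Apply Lemma~\ref{step} to $p_{j-1}$,
$F_{j-1}$, $\D_j$ and $2^{-j}$ to get $p_j=(T_j,Y_j)$ and $F_j$. Let
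$q=(T,Y)$, where $T=\bigcap T_j$ and $Y$ is a lower bound of all $Y_j$.

The trees $T$ and $T_j$ agree up to $F_j$, and the nodes of $F_j$ have
length at least $j$. A node between $F_j$ (inclusive) and $F_{j+1}$
(exclusive) which is free in $p_j$ is free in $p_{j+1}$, and so in $q$.
Hence, if a branch $b$ of $T$ passes $F_j$ below level $\min E_k$, where
$j\ge1$, then
\[
d_q(b,k)\le\sum_{i\ge j}2^{-i}k.
\]
So $q$ is a condition below all $p_j$. Each $F_j$ is a front of $q$, and
$q_t\in\D_j$ for $j\ge1$ and $t\in F_j$.

Let $M$ be a countable elementary submodel of a large $H(\theta)$ with
$\Pi,p_0\in M$, and let the $\D_j$ list the dense open sets in $M$. We
can choose each $p_j$ and $F_j$ in $M$. Then
$\{(p_j)_t:t\in F_j\}\su\D_j\cap M$ is predense below $q$, so $q$ is
$M$-generic. This proves properness.

Now let $p_0$ force that $\dot h\in K=\prod_nK_n$, where each $K_n$ is
finite, and let $w\ge1$ be a rate. Construct $q=(T,Y)$ as above so that
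$q_t$ decides $\dot h(n)$ for $t\in F_{n+1}$, and fix a guide for $q$.
For active $t$ define $H_t\in K$ as follows. If $t$ extends a node of
$F_{n+1}$, then $H_t(n)$ is the value decided by $q_t$. Below $F_{n+1}$
use well-founded recursion, letting $H_t(n)$ be the value of
$H_{t\cat x}(n)$ for $U_t$-almost all $x$. Thus
$H_t=\lim_{x\to U_t}H_{t\cat x}$ in the compact space $K$.

For free $t$ fix a tail $Y^t$ of $Y$ with $FS(Y^t)\su\suc_T(t)$. For
$x\in FS(Y^t)\cup\{\emptyset\}$ put
$H_{t,x}=\lim_{z\to U}H_{t\cat(x\cup z)}$, so that
$H_{t,\emptyset}=H_t$. For every $m$, $U$-almost all $y$ satisfy
\begin{equation}\label{agree}
H_{t\cat(x\cup y)}{\restriction}m=H_{t,x}{\restriction}m
=H_{t,x\cup y}{\restriction}m.
\end{equation}
Indeed, the first equality holds for all $y$ in some set $FS(Z)\in U$,
and the second follows for these $y$ because $y\cup z\in FS(Z)$ for
$U$-almost all $z$.

Put $a_j=\prod_{i\le j}(1+2^i)$, and choose $m_0<m_1<\cdots$ with
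$w(m_j)\ge a_{j+1}$. We construct finite sets $N_0\su N_1\su\cdots$ of
active nodes and a block sequence $(y_j)$ in $FS(Y)$. The set $N_0$
consists of the stem. Let $j(t)$ be the first $j$ with $t\in N_j$. A
\emph{pair of stage $j$} is a pair $(t,x)$, where $t\in N_j$ is free in
$q$ and $x$ is a possibly empty union of blocks $y_i$ with
$j(t)\le i<j$. At stage $j$ we do two things.
\begin{enumerate}
\item[(a)] Choose $y_j\in FS(Y)$ above the previous blocks so that, for
all pairs $(t,x)$ of this stage, $y_j\in FS(Y^t)$ and (\ref{agree})
holds with $y=y_j$ and $m=m_j$. Add all the nodes $t\cat(x\cup y_j)$.
\item[(b)] For each bound $t\in N_j$, add one node $t\cat x\in T$ with
$\min x\ge j$ and $H_{t\cat x}{\restriction}m_j=H_t{\restriction}m_j$.
\end{enumerate}
The resulting tree and the sequence $(y_j)$ form a condition $q'\le q$,
because the nodes which were free in $q$ remain free.

Let $\mathcal H_j$ consist of the functions $H_t$ for $t\in N_j$ and the
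functions $H_{t,x}$ for the pairs of stage $j$. Then
$|\mathcal H_0|=1$ and $|\mathcal H_j|\le a_j$. Every member of
$\mathcal H_{j+1}$ agrees below $m_j$ with a member of $\mathcal H_j$.
Given $n$, take the least $j$ with $n<m_j$ and put
$\mathcal S(n)=\{H(n):H\in\mathcal H_j\}$. Then
$|\mathcal S(n)|\le w(n)$, and $H_t(n)\in\mathcal S(n)$ for every active
node $t$ of $q'$. Since each branch of $q'$ meets $F_{n+1}$, the
condition $q'$ forces $\dot h(n)\in\mathcal S(n)$.
\end{proof}

\begin{lemma}\label{serve}
Let $p=(T,Y)\in\PP(\Pi)$, and let $A_0,A_1\su FS(Y)$ be block sequences.
For each $k$ let $\mathcal S(k)$ be a family of at most $\sqrt k+1$
subsets of $E_k$, each of size at least $k$. Then some $q\le p$ forces:
\begin{enumerate}
\item[$(**)$] for all large $k$, all $P\in\mathcal S(k)$ and both $i<2$,
there is $n\in P$ with $f(n)\in A_i$ and $\min f(n)\ge n$.
\end{enumerate}
\end{lemma}

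\begin{proof}
We prune $T$ level by level. Suppose that $t$ has been kept, is free in
$p$, and has length $n\in E_k$. Consider the pairs $(P,i)$ with
$n\in P\in\mathcal S(k)$ and $i<2$ which were not served at a proper
initial segment of $t$. If there are any, \emph{serve} one of them by
replacing $\suc_T(t)$ with the infinite set
$\{x\in A_i\cap\suc_T(t):\min x\ge n\}$. At all other nodes keep all
successors.

Along any branch this creates at most $2\sqrt k+2$ new bound nodes at
levels in $E_k$. So the new tree and $Y$ form a condition $q$. Let $b$
be a branch of $q$, and let $E_k$ lie above the stem. If a pair $(P,i)$
with $P\in\mathcal S(k)$ is not served along $b$, then another pair is
served at every $n\in P$ for which $b{\restriction}n$ is free in $p$.
Hence $k\le|P|\le d_p(b,k)+2\sqrt k+2$, which fails for large $k$. Thus
every branch of $q$ satisfies $(**)$. This statement is $\Pi^1_1$ in
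ground model parameters, so it applies to the generic branch too.
\end{proof}

\begin{theorem}\label{model}
In some forcing extension, every $\I$-space is Hindman for every ideal
$\I$ which is not thinnable.
\end{theorem}

\begin{proof}
After a preliminary forcing, assume CH in the ground model $V$. Iterate
with countable support for $\om_2$ steps. The iterand at stage $\alpha$
is the lottery sum of all the forcings $\PP(\Pi)$ of the intermediate
model $V_\alpha$: it chooses $\Pi$ generically and then forces with
$\PP(\Pi)$. Under CH it has size $\aleph_1$, is proper, and has the
Laver property. By the standard theory of such iterations
\cite[Chapter~III]{Sh}, CH holds in $V_\alpha$ for $\alpha<\om_2$, the
iteration is $\aleph_2$-c.c., and no new reals appear at limit stages of
uncountable cofinality. The final model has the Laver property over each
$V_\alpha$. We work in the final model.

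Let $X$ be sequentially compact, let $(x_s)_{s\in\FIN}$ be a family in
$X$ which IP-converges along no block sequence, and let $\rho$ be a
rate. We claim that there is a finite-to-one $f:\om\to\FIN$ so that
\begin{equation}\label{goal}
\text{every infinite $B\su\om$ along which $(x_{f(n)})$ converges is
$\rho$-thin.}
\end{equation}
Choose $\Pi=(E_k)$ with $\rho(\min E_k)\ge k^2$ for all $k$. A set which
is not $\rho$-thin then has at least $k$ points in $E_k$ for infinitely
many $k$.

Let $R$ be the set of triples $(Y,A_0,A_1)$ of block sequences so that
$A_0,A_1\su FS(Y)$ and the ordinary sequences $(x_s)_{s\in A_0}$ and
$(x_s)_{s\in A_1}$ converge to different points. Every $Y$ is the first
term of such a triple. Indeed, take a subsequence $A_0$ of $Y$ along
which $x_s$ converges, say to $x$. Since $x$ is not an IP-limit along
$Y$, some open neighborhood of $x$ omits $x_s$ for all $s$ in some block
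sequence in $FS(Y)$. Let $A_1$ be a subsequence of the latter along
which $x_s$ converges.

We reflect $R$ to an intermediate model. Fix a name for $R$, and for
each $\beta<\om_2$ a name for an enumeration of the block sequences of
$V_\beta$ in type $\om_1$. By the $\aleph_2$-c.c.\ there is in $V$ a
function $\beta\mapsto\beta'<\om_2$ with two properties. The first
$\beta'$ stages contain maximal antichains deciding membership in $R$
for all triples from the $\beta$-th enumeration. Also, every
$Y\in V_\beta$ is the first term of a triple in $R\cap V_{\beta'}$. So
if $\alpha$ has cofinality $\om_1$ and is closed under this function,
then $R\cap V_\alpha\in V_\alpha$, and every $Y\in V_\alpha$ is the
first term of a triple in $R\cap V_\alpha$.

These $\alpha$ form an unbounded subset of $\om_2$ which belongs to $V$.
By genericity there is one for which $\Pi\in V_\alpha$ and the iterand
chooses $\Pi$. Let $f$ be the function added at this stage. By density,
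$\min f(n)\ge n$ for all large $n$, so $f$ is finite-to-one.

Suppose that $B$ is not $\rho$-thin. By the Laver property there is in
$V_\alpha$ a sequence of families $\mathcal S(k)$ of subsets of $E_k$
with $|\mathcal S(k)|\le\sqrt k+1$ and $B\cap E_k\in\mathcal S(k)$.
Discard from $\mathcal S(k)$ the sets of size less than $k$. We still
have $B\cap E_k\in\mathcal S(k)$ for infinitely many $k$. By
Lemma~\ref{serve} and a density argument in $V_\alpha$, statement $(**)$
holds for some triple $(Y,A_0,A_1)\in R$. So $(x_{f(n)})_{n\in B}$ has
two subsequences with different limits. This proves (\ref{goal}).

Finally, suppose that $\I$ is not thinnable. By Lemma~\ref{thin} there
are $e:\om\to\om$ and a rate $\rho$ so that $e[C]$ is not $\rho$-thin
for any $C\notin\I$. Suppose that $X$ is an $\I$-space which is not
Hindman. It is sequentially compact, so we may take $(x_s)$ and $f$ as
in (\ref{goal}). The sequence $(x_{f(e(m))})$ converges along some
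$C\notin\I$. Then $(x_{f(n)})$ converges along $e[C]$, which contradicts
(\ref{goal}).
\end{proof}

\begin{corollary}
The following are equivalent for an $F_\sigma$ ideal $\I$, which is
interpreted in extensions by its Borel code.
\begin{enumerate}
\item[(1)] No tall summable ideal is Kat\v etov below $\I$.
\item[(2)] Every forcing extension contains a compact, separable
Fr\'echet $\I$-space which is not Hindman.
\item[(3)] Every forcing extension contains an $\I$-space which is not
Hindman.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{thin}, statement (1) is $\Pi^1_2$ in the code of $\I$, so
it is absolute by Shoenfield's theorem. Now apply Theorems~\ref{space}
and~\ref{model}.
\end{proof}

Following \cite{BGHR}, an infinite maximal almost disjoint family is
\emph{Laflamme} if it is contained in no $F_\sigma$ ideal. It is
\emph{$\mathcal Z$-MAD} if it is not Kat\v etov below the ideal
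$\mathcal Z$ of sets of density zero.

\begin{corollary}
It is consistent that every infinite maximal almost disjoint family is
Kat\v etov below $\I_{1/n}$ by a finite-to-one map. There are then no
Laflamme families and no $\mathcal Z$-MAD families.
\end{corollary}

\begin{proof}
Work in the model of Theorem~\ref{model}. Apply (\ref{goal}) to the
sequentially compact space $\Phi(\A)$, the family (\ref{wit}) and the
rate $\rho(n)=\lfloor\sqrt n\rfloor$. The map $y(n)=x_{f(n)}$ is
finite-to-one. For $A\in\A$, the set $y^{-1}[A]$ is finite or $y$
converges to $p_A$ along it. Hence $y^{-1}[A]$ is $\rho$-thin, and so
belongs to $\I_{1/n}\su\mathcal Z$. In particular, $\A$ is contained in
the $F_\sigma$ ideal $\{M:y^{-1}[M]\in\I_{1/n}\}$.
\end{proof}

\end{document}
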